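# Sharp convergence rates for the variational Lagrangian scheme for the Camassa–Holm system with arbitrary finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galtung and Raynaud proved that their variational scheme converges to the conservative solution of the two-component Camassa–Holm system when the initial energy measure has no singular continuous part. We remove this restriction and prove error bounds that depend on the data only through the energy and remain valid through wave breaking. The velocity converges with order $1$ in $L^2$ and order $1/2$ in $L^\infty$, and both orders are sharp. We then add local correction terms, built from iterated integrals, which give any prescribed order along characteristics without additional regularity. The corrected schemes attain the optimal order $1$ in $L^\infty$.

## 1. Introduction

The two-component Camassa–Holm (2CH) system is

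$$u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}+\rho\rho_x=0,\qquad \rho_t+(\rho u)_x=0 .$$

For $\rho=0$ it is the Camassa–Holm (CH) equation. Solutions can break in finite time, and energy can then concentrate in a singular measure. Global conservative solutions were constructed in [2, 11] for CH and in [10] for 2CH.

**Previous results.** Galtung and Raynaud [9] derived a semi-discrete variational scheme with mesh size $h$ and proved that it has global solutions. They bounded its error by $C(h+\text{initial error})$ in a Lagrangian norm $\mathbf E$ that contains first derivatives. They showed that the initial error tends to zero if the energy measure has no singular continuous part. For general data this gives no rate. Order $1$ in $L^2$ was observed numerically, in the periodic setting, in [8].

Other convergent schemes for conservative CH solutions are given in [6, 13], and error estimates for smooth solutions in [1, 15]. I know of no earlier rate for a CH or 2CH scheme that covers all finite-energy data. The closest result concerns the simpler Hunter–Saxton equation, where Christiansen [4] obtained order $1/4$ in $L^\infty$ for conservative solutions, in terms of an Eulerian mesh size.

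**What is new.**

* Theorem A treats the evolution equations of [9] unchanged, with a different projection of the initial data. It gives convergence in $\mathbf E$ for every energy measure, and rates that are uniform over all data of bounded energy.
* Theorem B gives corrected schemes of arbitrary order for the same data. It also covers time stepping, with no CFL condition.
* Theorem C shows that the $L^2$ and $L^\infty$ rates are sharp.

**Borrowed ideas.** The use of two cells to retain sub-grid energy is adapted from [5]. Stability for CH in a metric without derivatives appears, in a different form, in [3]. Expansions in iterated integrals go back to Chen and Fliess and are standard in rough path theory. See [7], and [14] for a numerical method for a linear Goursat problem.

## 2. Setting and results

### 2.1 Conservative solutions

Fix $\kappa\ge0$ (the density at infinity), $E>0$ and $T>0$. Let $\mathcal D_E$ be the set of triples $(u_0,\rho_0,\mu_0)$ with $u_0\in H^1(\mathbb R)$, $\rho_0-\kappa\in L^2(\mathbb R)$, and $\mu_0$ a positive measure such that

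$$\mu_0(\mathbb R)\le E,\qquad \mu_{0,\rm ac}=\tfrac12\big(u_0^2+u_{0,x}^2+(\rho_0-\kappa)^2\big)\,dx .$$

The singular part of $\mu_0$ is arbitrary. The Lagrangian data $X_0=(y_0,U_0,H_0,M_0)$ are

$$y_0(\xi)=\sup\{x:\ x+\mu_0((-\infty,x))<\xi\},\quad U_0=u_0\circ y_0,\quad H_0=\xi-y_0,\quad M_0=\int_0^{y_0}(\rho_0-\kappa)\,dx.$$

Write $X=(X^1,\dots,X^4)=(y,U,H,M)$, $W=(R,Q)$ and $Z=(U,R,Q)$. Let $e_1,\dots,e_4$ be the standard basis of $\mathbb R^4$. The Lagrangian system is

$$X_t=\Phi(Z):=(U,\,-Q,\,-UR,\,-\kappa U),\tag{1}$$

$$R_\xi=Qy_\xi-UU_\xi,\qquad Q_\xi=Ry_\xi-H_\xi-\kappa M_\xi .\tag{2}$$

We use the following result from [10, §§3–4], written in the variables of [9, §4.1].

*The system has a unique global solution with $y-\xi,H\in L^\infty$, $Z\in H^1$ and $X_\xi-e_1\in L^2\cap L^\infty$, continuously in time. For every $t$ and almost every $\xi$,*

$$y_\xi\ge0,\qquad H_\xi\ge0,\qquad 2y_\xi H_\xi=U^2y_\xi^2+U_\xi^2+M_\xi^2 .\tag{3}$$

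*The conservative solution $(u,\rho,\mu)$ is given by*

$$u\circ y=U,\qquad m\circ y=M,\qquad \rho=\kappa+m_x,\qquad \mu=y_\#(H_\xi\,d\xi),\tag{4}$$

*and it stays in $\mathcal D_E$.*

### 2.2 The scheme

Let $\xi_j=jh$, $I_j=[\xi_j,\xi_{j+1}]$ and $\Delta f_j=f_{j+1}-f_j$. For grid functions, put $\|f\|_2^2=h\sum_j|f_j|^2$ and $\|f\|_\infty=\sup_j|f_j|$. A star denotes values of the exact solution, as in $X_j^*(t)=X(t,\xi_j)$. Define

$$(L_yW)_j=\big(\Delta R_j-Q_j\Delta y_j,\ \ \Delta Q_j-R_{j+1}\Delta y_j\big),\qquad N(X)_j=-\big(U_j\Delta U_j,\ \ \Delta H_j+\kappa\Delta M_j\big).$$

The scheme of [9, §4.2] is

$$\dot X_j=\Phi(Z_j),\qquad L_yW=N(X),\qquad W\in\ell^\infty.\tag{5}$$

Our $R_j$ is their $R_{j-1}$, and $\Delta M_j/h$ is their $\bar r_j$.

Call a grid function $X$ *admissible* if $y-\xi,H\in\ell^\infty$, if $U,\ \Delta X/h-e_1\in\ell^2$, and if

$$\Delta y_j\ge 0,\quad\Delta H_j\ge0,\quad \Delta y_j+\Delta H_j>0,\quad 2\Delta y_j\Delta H_j=U_j^2(\Delta y_j)^2+(\Delta U_j)^2+(\Delta M_j)^2.\tag{6}$$

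By [9, §5], *admissible data generate a global solution of (5), which remains admissible and is $C^1$ in time in these sequence spaces.*

Let $X^h$ denote this solution and also its piecewise linear interpolant in $\xi$. Define $(u^h,m^h,\rho^h,\mu^h)$ from $X^h$ by (4). Thus $u^h$ is the piecewise linear function through the points $(y_j,U_j)$. The norm used in [9] is equivalent to

$$\|X^h-X\|_{\mathbf E}=\|y^h-y\|_{L^\infty}+\|H^h-H\|_{L^\infty}+\|U^h-U\|_{L^2}+\|X^h_\xi-X_\xi\|_{L^2}.$$

### 2.3 Results

Set

$$F_0=H_0-\tfrac12\int_{-\infty}^\xi U_0^2\,y_0',\qquad g=(y_0',U_0',F_0',M_0'),\qquad \nu(h)=\|g-\Pi_{2h}g\|_{L^2},$$

where $\Pi_{2h}$ averages over the intervals $[\xi_{2i},\xi_{2i+2}]$. Since $g-e_1\in L^2$, we have $\nu(h)\to0$ for every datum.

**Theorem A.** *There are $h_0,C>0$, depending only on $E,\kappa,T$, with the following property. Take any datum in $\mathcal D_E$ and any $h\le h_0$, and start (5) from the admissible data constructed in §7. Then, for $0\le t\le T$:*

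1. $\|X^h-X\|_{L^\infty}\le Ch$.
2. $\|X^h-X\|_{\mathbf E}\le C(h+\nu(h))$. *In particular, $X^h\to X$ in $\mathbf E$, uniformly on $[0,T]$.*
3. *For $0\le s\le1$,*
$$\|u^h-u\|_{H^s}+\|\rho^h-\rho\|_{H^{s-1}}\le Ch^{1-s},\qquad \|u^h-u\|_{L^\infty}\le Ch^{1/2}.$$
4. *The Lévy distance between $\mu^h$ and $\mu$ is at most $Ch$. That is, $\mu^h((-\infty,x])\le\mu((-\infty,x+Ch])+Ch$ for all $x$, and likewise with $\mu$ and $\mu^h$ interchanged.*

For each $k\ge1$, §5 defines a scheme

$$\dot X_j=\Phi(Z_j),\qquad \dot S_j=\mathsf A_k(Z_j)S_j,\qquad (L_yW)_j=N(X)_j+\mathsf C_k(Z_j)S_j,\qquad W\in\ell^\infty.\tag{7}$$

Here $S_j$ is a vector whose length depends only on $k$, and $\mathsf A_k,\mathsf C_k$ are explicit polynomial matrices. The exact counterpart $S_j^*$ consists of the iterated integrals of $X$ over $I_j$ of orders $2,\dots,k$. For $k=1$ the vector $S_j$ is empty and (7) is (5).

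**Theorem B.** *Let $k\ge1$. There are $h_0,C>0$, depending only on $E,\kappa,T,k$, with the following property. For any datum in $\mathcal D_E$ and any $h\le h_0$, the scheme (7) with initial value $(X^*(0),S^*(0))$ has a unique solution on $[0,T]$. On this interval:*

1. $\sup_j|X_j-X_j^*|\le Ch^k$.
2. *Put $\hat u(x)=U_{j(x)}$, where $j(x)=\min\{j:y_{j+1}>x\}$. If $k\ge2$, then $\|\hat u-u\|_{L^\infty}\le Ch$.*
3. *Let $\lambda^2=u_x\,dx$, $\lambda^3=\mu$ and $\lambda^4=(\rho-\kappa)\,dx$. For $\varphi\in C_c^k(\mathbb R)$ and $l=2,3,4$,*
$$\Big|\int\varphi\,d\lambda^l-\sum_j\Big(\varphi(y_j)\Delta X_j^l+\sum_{n=1}^{k-1}\varphi^{(n)}(y_j)S_j^{1^nl}\Big)\Big|\le C_\varphi h^k,$$
*where $1^nl$ is the word consisting of $n$ ones followed by $l$.*
4. *Apply a fixed explicit Runge–Kutta method of order $r$ to (7), with step $\Delta t\le\Delta t_0$. Then the nodal error is at most $C'(h^k+\Delta t^r)$. The constants $\Delta t_0$ and $C'$ do not depend on $h$ or on the datum.*

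For $k\ge2$ the scheme uses iterated integrals of the initial data, and I do not claim that it is variational.

**Theorem C.**

1. *There is $c=c(E)>0$ such that, for every $n\ge1$, some datum in $\mathcal D_E$ satisfies $\|u_0-v\|_{L^2(0,1)}\ge c/n$ for every piecewise affine $v$ with at most $n$ breakpoints in $(0,1)$. Hence the uniform bounds $O(h)$ for $\|u^h-u\|_{L^2}$ and $\|\hat u-u\|_{L^\infty}$ are optimal.*
2. *There are a fixed peakon–antipeakon solution of CH, a constant $c>0$ and a sequence $h\to0$ along which the approximation in Theorem A satisfies*
$$\sup_{t\le1}\|y^h-y\|_{L^\infty}\ge ch,\qquad \sup_{t\le1}\|u^h-u\|_{L^\infty}\ge ch^{1/2}.$$

Below, $h\le1$, and constants depend only on $E,\kappa,T,k$ unless stated otherwise.

## 3. Bounds for the exact solution

Differentiating (1) and using (2) gives

$$X_{\xi t}=B(Z)X_\xi,\qquad B(Z)=\begin{pmatrix}0&1&0&0\\-R&0&1&\kappa\\-UQ&U^2-R&0&0\\0&-\kappa&0&0\end{pmatrix}.\tag{8}$$

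**Lemma 1.** *On $[0,T]$,*

$$|y-\xi|+|H|+|Z|+|X_\xi|+|Z_\xi|\le C,\qquad \|X_\xi-e_1\|_{L^2}+\|Z\|_{H^1}\le C .$$

*Proof.* We have $0\le H\le E$. By (3), $|UU_\xi|\le H_\xi$ and $|M_\xi|\le\frac12y_\xi+H_\xi$. Hence $U^2\le2E$ and $|y-\xi|\le E+T\sqrt{2E}$. Solving (2) gives

$$(R\pm Q)(\xi)=\int_{\pm(s-\xi)>0}e^{-|y(s)-y(\xi)|}\,(H_\xi+\kappa M_\xi\pm UU_\xi)(s)\,ds.\tag{9}$$

Therefore $|R\pm Q|\le2E+\kappa(E+\frac12)$, and $B(Z)$ is bounded.

At $t=0$ we have $y_\xi+H_\xi=1$ and $U_\xi^2+M_\xi^2\le2H_\xi$. So $|X_0'|\le C$ and $\|X_0'-e_1\|_{L^2}^2\le4E$. Equations (8) and (2) now give $|X_\xi|+|Z_\xi|\le C$.

The kernel in (9) is at most $Ce^{-|s-\xi|}$, so $\|W\|_{L^2}\le C\|X_\xi-e_1\|_{L^2}$. Since $|B(Z)e_1|\le C|W|$, Gronwall's inequality applied to (8) bounds $\|X_\xi-e_1\|_{L^2}$.

Finally, $\|U_0\|_{L^2}^2=\int U_0^2(y_0'+H_0')\le2E+2E^2$ and $U_t=-Q$. Together with (2), this bounds $\|Z\|_{H^1}$. ∎

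Integrating (2) over $I_j$ shows that the exact nodal values satisfy

$$\dot X_j^*=\Phi(Z_j^*),\qquad L_{y^*}W^*=N(X^*)+\sigma^*,\tag{10}$$

where $\sigma^*=(\alpha^*,\beta^*)$ is given by

$$\alpha_j^*=\iint\big[Q_\xi(s_1)y_\xi(s_2)-U_\xi(s_1)U_\xi(s_2)\big],\qquad \beta_j^*=-\iint y_\xi(s_1)R_\xi(s_2).\tag{11}$$

Both integrals are over $\xi_j<s_1<s_2<\xi_{j+1}$. Thus $|\sigma_j^*|\le Ch\int_{I_j}|Z_\xi|$, and

$$\|\sigma^*\|_2+\|\sigma^*\|_\infty\le Ch^2.\tag{12}$$

## 4. Stability without differences

Call a grid function $X$ *$K$-regular* if $|y_j-\xi_j|\le K$, $|U_j|\le K$ and $|\Delta X_j|\le Kh$ for all $j$. No sign condition is imposed. In this section $p\in\{2,\infty\}$, constants depend only on $K$ and $\kappa$, and $h$ is small in terms of $K$.

For a sequence $(f,f')$ of pairs, define $G_y(f,f')=(R,Q)$ by

$$(R+Q)_j=-\sum_{i\ge j}e^{y_j-y_{i+1}}(f_i+f'_i),\qquad (R-Q)_j=\sum_{i<j}e^{y_{i+1}-y_j}(f_i-f'_i).\tag{13}$$

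**Lemma 2.** *If $X$ is $K$-regular, then $L_y$ is invertible on $\ell^p$, and*

$$\|L_y^{-1}-G_y\|_{\ell^p\to\ell^p}\le C,\qquad \|L_y^{-1}(\Delta\phi+h\psi)\|_p\le C(\|\phi\|_p+\|\psi\|_p).$$

*Proof.* Put $a_j=\Delta y_j=O(h)$. The kernels in (13) are at most $Ce^{-h|i-j|}$, so $\|G_y\|\le C/h$. Passing to the variables $R\pm Q$ shows that $G_y$ is the inverse of

$$(\Lambda W)_j=W_{j+1}-\begin{pmatrix}\cosh a_j&\sinh a_j\\\sinh a_j&\cosh a_j\end{pmatrix}W_j .$$

On the other hand,

$$\begin{pmatrix}1&0\\a_j&1\end{pmatrix}(L_yW)_j=W_{j+1}-\begin{pmatrix}1&a_j\\a_j&1+a_j^2\end{pmatrix}W_j .$$

Thus $(I+O(h))L_y=\Lambda+O(h^2)$ in operator norm. A Neumann series gives $L_y^{-1}=G_y+O(1)$, and hence $\|L_y^{-1}\|\le C/h$. The last assertion follows because $\|\Delta\phi-L_y\phi\|_p\le Ch\|\phi\|_p$. ∎

The next estimate is the key step. No differences of $X-\tilde X$ appear on its right-hand side.

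**Lemma 3.** *Let $X,\tilde X$ be $K$-regular. Let $W,\tilde W\in\ell^\infty$ solve $L_yW=N(X)+\sigma$ and $L_{\tilde y}\tilde W=N(\tilde X)+\tilde\sigma$, where $\|\tilde\sigma\|_\infty\le Kh$. Then*

$$\|W-\tilde W\|_p\le C\big(\|X-\tilde X\|_p+h^{-1}\|\sigma-\tilde\sigma\|_p\big).$$

*Proof.* Lemma 2 gives $|\tilde W_j|\le C$. The equation then gives $|\Delta\tilde W_j|\le Ch$. Write $\delta X=X-\tilde X$, and similarly for the other variables. The two components of $L_y\delta W-\delta\sigma$ are

$$\tilde Q_j\Delta\delta y_j-U_j\Delta\delta U_j-\delta U_j\Delta\tilde U_j,\qquad \tilde R_{j+1}\Delta\delta y_j-\Delta(\delta H+\kappa\,\delta M)_j .$$

By the discrete product rule, this pair equals $\Delta\phi_j+h\psi_j$, where

$$\phi=\big(\tilde Q\,\delta y-U\delta U,\ \ \tilde R\,\delta y-\delta H-\kappa\,\delta M\big),$$

$$h\psi_j=\big(-\delta y_{j+1}\Delta\tilde Q_j+\delta U_{j+1}\Delta U_j-\delta U_j\Delta\tilde U_j,\ \ -\delta y_j\Delta\tilde R_j\big).$$

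We have $\|\phi\|_p+\|\psi\|_p\le C\|\delta X\|_p$. Apply Lemma 2, noting that the inverses on $\ell^2$ and $\ell^\infty$ agree on $\ell^2\subset\ell^\infty$. ∎

We also record a discrete form of (8). If $\dot X_j=\Phi(Z_j)$ and $L_yW=N(X)+(\alpha,\beta)$, then $\Delta(UR)_j=U_j\Delta R_j+R_{j+1}\Delta U_j$ gives

$$\tfrac{d}{dt}\Delta X_j=B(U_j,R_{j+1},Q_j)\,\Delta X_j-(0,\ \beta_j,\ U_j\alpha_j,\ 0).\tag{14}$$

## 5. The corrected schemes

Let $w=w_1\cdots w_n$ be a word in the letters $1,2,3,4$, let $1\le l\le n$, and let $P$ be a polynomial in $(U,R,Q)$. For the exact solution define

$$\mathcal I_j(w,l,P)=\int_{\xi_j<s_1<\dots<s_n<\xi_{j+1}}P(Z(s_l))\prod_{i=1}^nX_\xi^{w_i}(s_i)\,ds,\qquad S_j^{*w}=\mathcal I_j(w,1,1).$$

By Lemma 1 these quantities are $O(h^n)$. Put $S_j^*=(S_j^{*w})_{2\le|w|\le k}$. From (11), (2) and (8),

$$\begin{aligned}
\alpha_j^*&=\mathcal I_j(11,1,R)-S_j^{*31}-\kappa S_j^{*41}-S_j^{*22},\\
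\beta_j^*&=-\mathcal I_j(11,2,Q)+\mathcal I_j(12,2,U),\\
\dot S_j^{*w}&=\sum_{l=1}^{|w|}\sum_{i=1}^4\mathcal I_j\big(w[l\to i],\,l,\,B_{w_l i}\big),
\end{aligned}\tag{15}$$

where $w[l\to i]$ is $w$ with its $l$-th letter replaced by $i$.

By (2), $\partial_\xi P(Z)=\sum_i(V_iP)(Z)X^i_\xi$, where

$$V_1=Q\partial_R+R\partial_Q,\qquad V_2=\partial_U-U\partial_R,\qquad V_3=-\partial_Q,\qquad V_4=-\kappa\partial_Q .$$

Write $P(Z(s_l))=P(Z_j^*)+\int_{\xi_j}^{s_l}\partial_\xi P(Z)$. Splitting this integral at $s_1,\dots,s_{l-1}$ gives

$$\mathcal I_j(w,l,P)=P(Z_j^*)S_j^{*w}+\sum_{l'=1}^{l}\sum_{i=1}^4\mathcal I_j\big(w_1\cdots w_{l'-1}\,i\,w_{l'}\cdots w_n,\ l',\ V_iP\big).\tag{16}$$

Apply (16) repeatedly in (15), and discard all terms whose word has length greater than $k$. The process stops after finitely many steps. What remains is linear in $S_j^*$, with coefficients polynomial in $Z_j^*$.

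**Definition.** $\mathsf C_k$ and $\mathsf A_k$ are the resulting coefficient matrices for $\sigma_j^*$ and $\dot S_j^*$, respectively.

These matrices depend only on $k$ and $\kappa$. The discarded terms are $O(h^{k+1})$, so

$$\sigma_j^*=\mathsf C_k(Z_j^*)S_j^*+O(h^{k+1}),\qquad \dot S_j^*=\mathsf A_k(Z_j^*)S_j^*+O(h^{k+1}).\tag{17}$$

Only the bounds of Lemma 1 were used, and $X_\xi$ was never differentiated in $\xi$.

The polynomials in (15) are affine in $(R,Q)$, and each $V_i$ preserves this property. Hence $\mathsf C_k$ is affine in $(R,Q)$, and the equation for $W$ in (7) is linear.

For example, when $k=2$, $S_j$ is a $4\times4$ matrix and

$$\mathsf A_2(Z)S=B(Z)S+SB(Z)^{\top},\qquad \mathsf C_2(Z)S=\big(RS^{11}-S^{31}-\kappa S^{41}-S^{22},\ \ US^{12}-QS^{11}\big).$$

## 6. The nodal error

In this section $X,W,Z,S$ denote discrete quantities, and $\delta X=X-X^*$, and so on.

**Proposition 4.** *Let $k\ge1$ and $K_0>0$. There are $h_0,\varepsilon_0,C>0$, depending only on $E,\kappa,T,k,K_0$, with the following property. Suppose that $h\le h_0$ and*

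$$\|\Delta X(0)\|_\infty\le K_0h,\qquad \varepsilon:=\|\delta X(0)\|_\infty\le\varepsilon_0,\qquad S(0)=S^*(0).$$

*Then (7) has a unique solution on $[0,T]$. It is $C$-regular, and*

$$\|\delta X\|_\infty+\|\delta W\|_\infty+h^{-1}\|\delta S\|_\infty\le C(\varepsilon+h^k).\tag{18}$$

*Proof.* **Step 1: a conditional bound.** Suppose that a solution on $[0,t_1]\subset[0,T]$ satisfies

$$\|\delta X\|_\infty+\|\delta W\|_\infty\le1.\tag{19}$$

Then $Z$ and $y-\xi$ are bounded, by Lemma 1. The linear equation for $S_j$ gives $|S_j|\le Ch^2$, and then (14) gives $|\Delta X_j|\le Ch$. So there is $K\ge1$, independent of $h$ and $t_1$, such that

$$X\text{ is $K$-regular},\qquad \|S\|_\infty\le Kh^2.\tag{20}$$

Enlarge $K$ so that (20) also holds for the initial value and for $(X^*,S^*)$ on $[0,T]$. This fixes $K$.

**Step 2: the scheme is an ODE with uniformly smooth right-hand side.** Let $\mathcal Y$ be the Banach algebra of grid functions with norm $\|f\|_\infty+h^{-1}\|\Delta f\|_\infty$. Work in the affine space of pairs $(X,S)$ with $X-X^*(0)$ and $S$ bounded. Measure differences in the norm

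$$\|X\|_{\mathcal Y}+h^{-2}\|S\|_\infty.\tag{21}$$

Let $\Omega$ be the convex set defined by (20) with $2K$ in place of $K$. Points satisfying (20) have distance at least $1$ from the complement of $\Omega$.

After division by $h$, the equation for $W$ reads $\mathcal AW=b$, with $\mathcal A:\mathcal Y\to\ell^\infty$. Both $\mathcal A$ and $b$ are polynomial in $(U,\Delta X/h,S/h^2)$, with coefficients bounded independently of $h$.

On $\Omega$, the operator $\mathcal A-h^{-1}L_y$ is a multiplication operator of size $O(h)$. By Lemma 2 and the inequality $\|\Delta W\|_\infty\le\|L_yW\|_\infty+Ch\|W\|_\infty$, the inverse $\mathcal A^{-1}:\ell^\infty\to\mathcal Y$ exists and is uniformly bounded for small $h$.

Hence (7) is an ODE on $\Omega$. In the norm (21), its vector field and the derivatives of each fixed order are bounded independently of $h$. In particular, there is a unique solution until it leaves $\Omega$.

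**Step 3: the error while the solution is in $\Omega$.** Put $\sigma_j=\mathsf C_k(Z_j)S_j$. By (17) and $|S_j^*|\le Ch^2$,

$$|\sigma_j-\sigma_j^*|+\big|\tfrac d{dt}\delta S_j\big|\le C\big(|\delta S_j|+h^2|\delta Z_j|+h^{k+1}\big).$$

Let $e=\|\delta X\|_\infty+h^{-1}\|\delta S\|_\infty$. Lemma 3, (10) and (12) give

$$\|\delta W\|_\infty\le C\big(e+h\|\delta W\|_\infty+h^k\big).$$

For small $h$ it follows that $\|\delta W\|_\infty\le C(e+h^k)$. Since also $|\frac d{dt}\delta X_j|\le C|\delta Z_j|$, we obtain

$$e(t)\le\varepsilon+C\int_0^t(e+h^k)\,dt'.$$

Gronwall's inequality gives (18) as long as the solution is in $\Omega$.

For small $h_0$ and $\varepsilon_0$, (18) implies (19), and hence (20). So the solution cannot reach the boundary of $\Omega$ before time $T$. ∎

**Proof of Theorem B.** Part 1 is Proposition 4 with $\varepsilon=0$.

For part 2, let $j=j(x)$, so that $y_j\le x<y_{j+1}$. By part 1 there is $\xi\in I_j$ with $|x-y(t,\xi)|\le Ch^k$. Since $\|u_x\|_{L^2}^2\le2E$,

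$$|u(t,x)-U_j|\le|u(t,x)-u(t,y(t,\xi))|+|U(t,\xi)-U_j^*|+|\delta U_j|\le C(h^{k/2}+h).$$

For part 3, (4) gives $\int\varphi\,d\lambda^l=\int\varphi(y(t,\xi))X_\xi^l(t,\xi)\,d\xi$. Expand $\varphi$ about $y_j^*$ on each cell and use

$$\int_{I_j}\frac{(y(t,\xi)-y_j^*)^n}{n!}\,X_\xi^l(t,\xi)\,d\xi=S_j^{*1^nl}.$$

Only $O_\varphi(1/h)$ cells contribute, each with remainder $O_\varphi(h^{k+1})$. This proves the claim with starred quantities. By (18), removing the stars costs $O_\varphi(h^{k+1})$ per cell, apart from the term $\sum_j\varphi(y_j^*)\Delta\delta X_j^l$. That term is $O_\varphi(h^k)$ by summation by parts.

For part 4, the solution stays at distance at least $1$ from the complement of $\Omega$, and Step 2 gives uniform derivative bounds on $\Omega$. The usual Runge–Kutta error estimate therefore holds in the norm (21), with constants independent of $h$ and of the datum. ∎

## 7. Initial data and proof of Theorem A

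In [9, §7], $y,U,M$ are sampled at the nodes and $H$ is computed from (6). This discards the energy below the grid scale. For instance, if $U_0$ vanishes at all nodes, $\rho_0=\kappa$ and $\mu_0$ is absolutely continuous, then the discrete energy is zero. The following construction retains this energy.

### 7.1 Construction

Let $\mathfrak q(a,b,f,m)=2af-b^2-m^2$. By (3) and $y_0'+H_0'=1$, we have almost everywhere

$$\mathfrak q(g)=0,\qquad y_0'\ge0,\qquad F_0'\ge0,\qquad y_0'+F_0'>0.$$

On $J_i=[\xi_{2i},\xi_{2i+2}]$, let $\bar g=(a,b,f,m)$ be the mean of $g$. Let $\nu_i^2$ and $\omega_i^2$ be the means of $|g-\bar g|^2$ and $|g-e_1|^2$. Then

$$\nu_i\le\omega_i\le C,\qquad 2h\sum_i\nu_i^2=\nu(h)^2,\qquad h\sum_i\omega_i^2\le C.$$

By the triangle and Cauchy–Schwarz inequalities,

$$\sqrt{b^2+m^2}\le\operatorname{mean}\sqrt{2y_0'F_0'}\le\sqrt{2af}.$$

So $d=\sqrt{\mathfrak q(\bar g)}$ is real. Averaging $\mathfrak q(g)=0$ gives $\mathfrak q(\bar g)=-\operatorname{mean}\mathfrak q(g-\bar g)$, and hence $d\le\nu_i$.

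Choose a unit vector $n=(n_1,n_2,-n_1,0)$ with $n_1(f-a)=n_2b$. Then

$$\mathfrak q(\bar g\pm dn)=d^2\pm2d\big(n_1(f-a)-n_2b\big)-d^2=0.$$

The first and third components of $\bar g\pm dn$ have sum $a+f>0$ and nonnegative product. Hence both are nonnegative.

Let $(y_j,U_j,F_j,M_j)$ equal $(y_0,U_0,F_0,M_0)(\xi_j)$ at even nodes, and let it have increments $h(\bar g+dn)$ and $h(\bar g-dn)$ on the two cells of $J_i$. Put

$$H_j=F_j+\tfrac12\sum_{l<j}U_l^2\,\Delta y_l .$$

This defines $X^h(0)$. It satisfies (6) by construction. For CH data it has $M^h=0$.

**Lemma 5.** *The data $X^h(0)$ are admissible, and $|\Delta X^h_j(0)|\le Ch$. Moreover, $X^h(0)-X_0=\phi+\eta e_3$, where*

$$|\phi|\le Ch\nu_i\ \text{ on }J_i,\qquad \|\phi'\|_{L^2}\le C\nu(h),$$

$$\|\eta'\|_{L^2}+\|\eta'\|_{L^\infty}\le Ch,\qquad \|\eta\|_{L^\infty}\le Ch\big(\|U_0\|_{L^2}+h\big).$$

*Proof.* The errors in $y,U,F,M$ vanish at even nodes, and their derivatives have root mean square at most $2\nu_i$ on $J_i$. So they satisfy the bounds stated for $\phi$.

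Write $c_i=U_0(\xi_{2i})$. On a cell $I_j\subset J_i$,

$$(H^h-H_0)'=\Big[F^h-F_0+\tfrac12c_i^2(y^h-y_0)\Big]'+\theta,\qquad \theta=\tfrac12\big(U^h(\xi_j)^2-c_i^2\big)y^h_\xi-\tfrac12\big(U_0^2-c_i^2\big)y_0'.$$

The bracket vanishes at even nodes. Take it as the third component of $\phi$, and put $\eta=\int_{-\infty}^\xi\theta$.

On $J_i$, both $U^h$ and $U_0$ differ from $c_i$ by at most $Ch\omega_i$. Hence

$$|\theta|\le Ch\omega_i(|c_i|+h\omega_i)\quad\text{on }J_i .$$

This gives the bounds on $\eta'$. The bound on $\eta$ follows from Cauchy–Schwarz and $(h\sum c_i^2)^{1/2}\le C(\|U_0\|_{L^2}+h\|U_0'\|_{L^2})$.

The bound on $\Delta X^h$ is clear from the construction. These estimates also give the summability required for admissibility. ∎

### 7.2 Proof of Theorem A

**Part 1.** By Lemma 5, Proposition 4 applies with $k=1$ and $\varepsilon\le Ch$. By uniqueness, its solution is the global admissible solution $X^h$. Thus $X^h$ is $C$-regular and its nodal error is $O(h)$. Both $X^h$ and $X$ are uniformly Lipschitz in $\xi$, so part 1 follows.

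**An $L^2$ estimate.** The function $\eta$ need not decay at $+\infty$. We therefore compare $X^h$ with

$$\tilde X_j(t)=X_j^*(t)+\eta(\xi_j)e_3 .$$

Since $\eta$ does not depend on time, (10) gives

$$\tfrac d{dt}\tilde X=\Phi(Z^*),\qquad L_{\tilde y}W^*=N(\tilde X)+\tilde\sigma,\qquad \tilde\sigma=\sigma^*+(0,\Delta\eta).$$

By (12) and Lemma 5, $\tilde X$ is $C$-regular, and

$$\|\tilde\sigma\|_2+\|\tilde\sigma\|_\infty\le Ch^2,\qquad \|X^h(0)-\tilde X(0)\|_2\le Ch.$$

The norm $\|X^h-\tilde X\|_2$ is bounded on $[0,T]$ for each fixed $h$, because both time derivatives are bounded in $\ell^2$. Lemma 3 gives $\|W^h-W^*\|_2\le C(\|X^h-\tilde X\|_2+h)$. Gronwall's inequality then yields

$$\|X^h-\tilde X\|_2+\|W^h-W^*\|_2\le Ch.$$

Let $\hat Z$ equal $(U^h_j,R^h_{j+1},Q^h_j)$ on $I_j$. By the $L^2$ bounds in Lemma 1, the interpolation errors are $O(h)$ in $L^2$. Hence

$$\|U^h-U\|_{L^2}+\|M^h-M\|_{L^2}+\|\hat Z-Z\|_{L^2}\le Ch.\tag{22}$$

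**Part 2.** By (8) and (14),

$$\partial_t(X^h_\xi-X_\xi)=B(Z)(X^h_\xi-X_\xi)+\big(B(\hat Z)-B(Z)\big)X^h_\xi .$$

The last term is $O(h)$ in $L^2$ by (22). The initial $L^2$ error is at most $C(h+\nu(h))$ by Lemma 5. Gronwall's inequality, part 1 and (22) prove part 2.

**Part 3.** Let $\varepsilon=\|y^h-y\|_{L^\infty}\le Ch$. For $x=y^h(\xi)$,

$$|u^h(x)-u(x)|\le|U^h(\xi)-U(\xi)|+\int_{x-\varepsilon}^{x+\varepsilon}|u_x| .$$

Square this and integrate with respect to $dx=y^h_\xi\,d\xi$, where $0\le y^h_\xi\le C$. Young's inequality and (22) give

$$\|u^h-u\|_{L^2}\le C\|U^h-U\|_{L^2}+2\varepsilon\|u_x\|_{L^2}\le Ch .$$

The same argument gives $\|m^h-m\|_{L^2}\le Ch$, so $\|\rho^h-\rho\|_{H^{-1}}\le Ch$. By (6) and part 1,

$$\|u^h_x\|_{L^2}^2+\|\rho^h-\kappa\|_{L^2}^2\le2\sum_j\Delta H^h_j\le C .$$

The exact solution satisfies the same bound. Sobolev interpolation and $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$ finish the proof of part 3.

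**Part 4.** Let $\xi$ be the largest label with $y^h(\xi)\le x$. By part 1,

$$\mu^h((-\infty,x])=H^h(\xi)\le H(\xi)+Ch\le\mu((-\infty,x+Ch])+Ch.$$

The other inequality is symmetric. ∎

## 8. Proof of Theorem C

**Part 1.** Take $\rho_0=\kappa$, no singular energy, and

$$u_0(x)=\frac{\sqrt E}{8n}\sin(4\pi nx)\,\mathbf 1_{[0,1]}(x).$$

This datum lies in $\mathcal D_E$. A function $v$ with at most $n$ breakpoints in $(0,1)$ is affine on at least $n$ of the $2n$ periods. By scaling, each such period contributes at least $cEn^{-3}$ to $\|u_0-v\|^2_{L^2}$, with $c>0$ absolute. This proves the lower bound.

Since $|y_j-\xi_j|\le C$, the functions $u^h$ and $\hat u$ have at most $C/h$ breakpoints in $(0,1)$. The optimality statements follow.

**Part 2.** We show that the scheme displaces the collision point by a distance of order $h$. Shortly before the collision, the exact solution varies by order $h^{1/2}$ over that distance.

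Let $\kappa=0$, $\rho=0$ and $0<\tau\le1$. For $0\le t<\tau$, put $s=\tau-t$ and $q=\log\cosh s$. The peakon–antipeakon solution with collision time $\tau$ (see [12]) is

$$u(t,x)=\coth s\,\big(e^{-|x+q|}-e^{-|x-q|}\big)=\begin{cases}-\operatorname{sgn}(x)\sinh s\ e^{-|x|},&|x|\ge q,\\[2pt]-2\sinh x/\sinh s,&|x|\le q.\end{cases}$$

It satisfies $|u|\le\tanh s\le\tau$. Its energy is $2$, of which $\tanh^2s$ lies outside $[-q,q]$.

The characteristic $x=0$ has label $1$. The characteristics $x=\pm q$ have labels $1\pm\ell$, where

$$\ell=1+\log\cosh\tau-\tfrac12\tanh^2\tau .$$

Since $d\ell/d\tau=\tanh^3\tau>0$, there are arbitrarily small $\tau$ for which $\ell$ is rational. For such $\tau$, take a sequence $h\to0$, with $h\le\tau$, for which $1$ and $1\pm\ell$ are even nodes.

Call a label *inner* if $|\xi-1|<\ell$ and *outer* if $|\xi-1|>\ell$. We use the preceding results with $E=2$ and $T=1$, so all implied constants below are absolute.

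*The exact solution.* At $t=0$ we have $y_\xi=(1+\frac12u^2+\frac12u_x^2)^{-1}$. Outside the peaks $|u_x|\le\tau$, and between them $|u_x|\ge2/\sinh\tau$. Using (3) at $t=0$ and then (8), we find for $0\le t<\tau$ that

$$X_\xi=e_1+O(\tau)\ \text{ (outer)},\qquad X_\xi=e_3+O(\tau)\ \text{ (inner)}.\tag{23}$$

At outer labels, (9) gives $R=e^{-|y|}+O(\tau)$ and $Q=-\operatorname{sgn}(y)e^{-|y|}+O(\tau)$. Hence, by (2),

$$Q_\xi=e^{-|y|}+O(\tau),\qquad R_\xi=-\operatorname{sgn}(y)e^{-|y|}+O(\tau).$$

By (11), on outer cells,

$$\alpha_i^*=\tfrac{h^2}2\big(e^{-|y_i^*|}+O(\tau)\big),\qquad \beta_i^*=\operatorname{sgn}(y_i^*)\tfrac{h^2}2\big(e^{-|y_i^*|}+O(\tau)\big).\tag{24}$$

On inner cells, $\sigma_i^*=O(\tau h^2)$.

*The drift of the central particle.* Each $J_i$ is entirely inner or entirely outer, so (23) gives $\nu_i=O(\tau)$. Also $\|U_0\|_{L^2}^2=\int u_0^2\,(dx+d\mu_0)=O(\tau^2)$. By Lemma 5, the initial nodal error is $O(\tau h)$. Its time derivative is $O(h)$ by (18). Therefore $\|X^h-X^*\|_\infty=O(\tau h)$ on $[0,\tau]$.

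Apply Lemma 3 with zero sources, and then use (10), (12) and Lemma 2. This gives

$$W^h=L_{y^*}^{-1}N(X^*)+O(\tau h)=W^*-G_{y^*}\sigma^*+O(\tau h).$$

Let $j$ be the index with $\xi_j=1$. By symmetry, $y_j^*=Q_j^*=0$. So (13) gives

$$Q_j^h=\frac12\sum_{i\ge j}e^{-|y^*_{i+1}|}(\alpha_i^*+\beta_i^*)+\frac12\sum_{i<j}e^{-|y^*_{i+1}|}(\alpha_i^*-\beta_i^*)+O(\tau h).$$

Insert (24). On outer cells $\Delta y_i^*=h(1+O(\tau))$, and $q=O(\tau^2)$. Comparing the sums with an integral, we obtain

$$Q_j^h=\frac h2\int_{\mathbb R}e^{-2|x|}\,dx+O(\tau h)=\frac h2+O(\tau h).$$

Now fix $\tau$, with $\ell$ rational, so small that $h/4\le Q_j^h\le h$ on $[0,\tau)$. Since $j$ is even, $y^h_j(0)=U^h_j(0)=0$. Therefore

$$U_j^h(t)\le0,\qquad -\tfrac12ht^2\le y_j^h(t)\le-\tfrac18ht^2 .$$

This proves the lower bound for $y^h-y$.

*The error in $u$.* Take $s=\tau\sqrt h/4$, $t=\tau-s\ge3\tau/4$ and $x=y_j^h(t)$. Then

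$$q\le\frac{s^2}2=\frac{\tau^2h}{32}<\frac{9\tau^2h}{128}\le-x\le\frac12 .$$

So $u(t,x)=\sinh s\ e^{-|x|}\ge s/2$, whereas $u^h(t,x)=U_j^h(t)\le0$. Hence

$$\|u^h(t)-u(t)\|_{L^\infty}\ge\frac\tau8\,h^{1/2}.\qquad∎$$

## References

1. D. C. Antonopoulos, V. A. Dougalis, D. E. Mitsotakis, *On error estimates for Galerkin finite element methods for the Camassa–Holm equation*, arXiv:1805.10744.
2. A. Bressan, A. Constantin, *Global conservative solutions of the Camassa–Holm equation*, Arch. Ration. Mech. Anal. 183 (2007).
3. J. A. Carrillo, K. Grunert, H. Holden, *A Lipschitz metric for the Camassa–Holm equation*, arXiv:1904.02552.
4. T. Christiansen, *On the convergence rate of a numerical method for the Hunter–Saxton equation*, arXiv:2409.18903.
5. T. Christiansen, K. Grunert, A. Nordli, S. Solem, *A convergent numerical algorithm for α-dissipative solutions of the Hunter–Saxton equation*, arXiv:2303.08763.
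6. D. Cohen, X. Raynaud, *Convergent numerical schemes for the compressible hyperelastic rod wave equation*, Numer. Math. 122 (2012).
7. A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).
8. S. T. Galtung, K. Grunert, *A numerical study of variational discretizations of the Camassa–Holm equation*, arXiv:2006.15562.
9. S. T. Galtung, X. Raynaud, *A semi-discrete scheme derived from variational principles for global conservative solutions of a Camassa–Holm system*, arXiv:2003.03114.
10. K. Grunert, H. Holden, X. Raynaud, *Global solutions for the two-component Camassa–Holm system*, arXiv:1111.3188.
11. H. Holden, X. Raynaud, *Global conservative solutions of the Camassa–Holm equation—a Lagrangian point of view*, Comm. Partial Differential Equations 32 (2007).
12. H. Holden, X. Raynaud, *Global conservative multipeakon solutions of the Camassa–Holm equation*, J. Hyperbolic Differ. Equ. 4 (2007).
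13. H. Holden, X. Raynaud, *A numerical scheme based on multipeakons for conservative solutions of the Camassa–Holm equation*, in Hyperbolic Problems: Theory, Numerics, Applications, Springer, 2008.
14. M. Lemercier, T. Lyons, C. Salvi, *Log-PDE methods for rough signature kernels*, arXiv:2404.02926.
15. Y. Xu, C.-W. Shu, *A local discontinuous Galerkin method for the Camassa–Holm equation*, SIAM J. Numer. Anal. 46 (2008).
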